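\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sst}{\mathfrak{s}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\SS}{\mathbb{S}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The precision of Galois scaffolds\\ on semistable extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
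\maketitle

\begin{abstract}
Let $L/K$ be a totally ramified Galois extension of local fields of
degree $p^n$. Keating proved that a Galois scaffold with precision $c$
makes $L/K$ semistable with precision $c$, and that every semistable
extension has a Galois scaffold with precision $1$. We give a necessary
and sufficient condition for a Galois scaffold with precision $c$ to
exist, valid for all $1\le c\le\infty$. We then determine, for all $p$
and $n$ and in both characteristics, exactly which $c$ have the property
that semistability with precision $c$ yields a Galois scaffold with
precision $c$.
\end{abstract}

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect residue field
$k$ of characteristic $p$. Let $L/K$ be a totally ramified Galois
extension of degree $q=p^n>1$, with group $G$ and lower ramification
breaks $b_1\le\dots\le b_n$. The question of which ideals of $L$ are free
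over their associated orders can be studied through Bondarko's semistable
extensions \cite{bon2}, or through the scaffolds of Byott, Childs and
Elder \cite{bce}. How much a scaffold says depends on its precision. For
instance, a scaffold with precision $2q-1$ settles the question for every
ideal \cite[Th.\,3.1]{bce}.

Keating \cite{kea} showed that the two theories apply to the same
extensions. A Galois scaffold with precision $c$ makes $L/K$ semistable
with precision $c$, but in the other direction his construction gives
only precision $1$. In \cite[Rem.\,4.5]{kea} he asks for a converse which
retains the precision. Sufficient conditions for a scaffold with given
precision are found in \cite[Th.\,2.10]{be}, and have been applied to
families of extensions in \cite{ek,ks}. Bondarko's methods have been
developed further in \cite{blp}.

In this paper we first prove a form of Keating's equivalence which loses
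no precision. We show that $L/K$ has a Galois scaffold with precision $c$
if and only if there is $X\in L$, of valuation prime to $p$, such that
$\sigma\mapsto\sigma X-X$ agrees with a $K$-valued function on $G$ to
relative precision $c$ in $L\otimes_KL$ (Theorem~\ref{crit}). We then
identify the obstruction to raising the precision, and obtain a numerical
criterion for the best precisions in the two theories to be equal
(Theorem~\ref{type}). This lets us answer Keating's question. Set
\begin{equation}\label{theta}
\theta=\begin{cases}
\lfloor p/2\rfloor&\text{if }\ch K=0,\\
\infty&\text{if }\ch K=p,\ n=1,\\
3&\text{if }\ch K=p=2,\ n\ge2,\\
(p^2-p+2)/2&\text{if }\ch K=p>2,\ n=2,\\
(p^2-1)/2&\text{if }\ch K=p>2,\ n\ge3.
\end{cases}
\end{equation}
For $c\le\theta$, the extension $L/K$ is semistable with precision $c$ if
and only if it has a Galois scaffold with precision $c$. The bound is
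optimal in every case: when $\theta$ is finite there is a stable cyclic
extension with no scaffold of precision $\theta+1$ (Theorem~\ref{main}).
We also answer a question from \cite[Rem.\,2.9]{bce} about shift
parameters (Corollary~\ref{shift}).

The filtration on $L\otimes_KL$ and the use of powers of a single tensor
come from \cite{bon1,bon2,kea}. The obstruction argument is modeled on
Lazard's treatment of formal group laws \cite{laz}. Our examples are
twists of Kummer extensions for formal groups, whose connection with
semistability is due to Bondarko \cite{bon2}.

\section{Scaffolds and diagrams}

In this section we fix notation and recall the two notions of precision.
We also restate the second one in a form suited to computation.

Write $v=v_L$ and $v_K$ for the normalized valuations, $\OO_L,\OO_K$ for
the valuation rings, $\M_L,\M_K$ for the maximal ideals, and
$\pi_L,\pi_K$ for uniformizers. For $1\ne\sigma\in G$ put
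$b(\sigma)=v(\sigma\pi_L-\pi_L)-1\ge1$. For $y\in L^\times$ we have the
standard estimate
\begin{equation}\label{ram}
v(\sigma y-y)\ge v(y)+b(\sigma),\quad\text{with equality if }p\nmid v(y).
\end{equation}
Let $\SS=\{0,\dots,q-1\}$, and let $r(t)\in\SS$ be the residue of
$t\in\Z$ modulo $q$. Denote the base $p$ digits of $s\in\SS$ by
$s_{(0)},\dots,s_{(n-1)}$, and write $s\preceq a$ if $s_{(i)}\le a_{(i)}$
for all $i$. This is equivalent to $p\nmid\binom as$.

All tensor powers of $L$ are taken over $K$, and are viewed as
$L$-algebras through the first factor. For $\alpha\in L^{\otimes j}$ let
$d(\alpha)$ be the supremum of the $t$ such that $\alpha$ is a sum of
tensors $y_1\otimes\dots\otimes y_j$ with $\sum v(y_i)\ge t$. Then
$d(\alpha\alpha')\ge d(\alpha)+d(\alpha')$, and $d=v$ on $L$. We write
$O(t)$ for an element with $d\ge t$, so $O(\infty)=0$. A $K$-basis
$\{\alpha_i\}$ is \emph{orthogonal} if
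$d(\sum e_i\alpha_i)=\min(v(e_i)+d(\alpha_i))$ for all $e_i\in K$. If
$p\nmid v(X)$ then the $X^a$ with $a\in\SS$ have distinct valuations
modulo $q$. Hence the tensors $X^{a_1}\otimes\dots\otimes X^{a_j}$ with
$a_i\in\SS$ form an orthogonal basis, on which $d$ takes the values
$v(X)\sum a_i$.

Let $b_1',\dots,b_n'$ be integers prime to $p$. Put
$\b(s)=\sum_{i=1}^ns_{(n-i)}p^{n-i}b_i'$, and for $t\in\Z$ let $\a(t)$ be
the unique element of $\SS$ with $\b(\a(t))\equiv-t\pmod q$.

\begin{definition}[\cite{bce}, Definitions 2.3 and 2.6]\label{scaf}
Let $1\le c\le\infty$. A \emph{$K[G]$-scaffold} with precision $c$ and
shift parameters $b_i'$ is given by $\lambda_t\in L$ for $t\in\Z$ and
$\Psi_1,\dots,\Psi_n\in K[G]$, subject to the following conditions.
\begin{enumerate}[(i)]
\item $v(\lambda_t)=t$, $\lambda_{t+q}\in K\lambda_t$, and $\Psi_i(1)=0$.
\item $\Psi_i(\lambda_t)=u_{it}\lambda_{t+p^{n-i}b_i'}+O(t+p^{n-i}b_i'+c)$,
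where $u_{it}\in\OO_K^\times$ if $\a(t)_{(n-i)}\ge1$ and $u_{it}=0$
otherwise.
\end{enumerate}
It is a \emph{Galois scaffold} if $b_i'=b_i$ for all $i$.
\end{definition}

Put $\Psi^{(s)}=\Psi_n^{s_{(0)}}\cdots\Psi_1^{s_{(n-1)}}$. Iterating (ii)
as in \cite[\S2]{bce} gives
\begin{equation}\label{Psis}
v(\Psi^{(s)}\lambda_t)\ \begin{cases}
=t+\b(s)&\text{if }s\preceq\a(t),\\
\ge t+\b(s)+c&\text{otherwise.}\end{cases}
\end{equation}

We identify $L\otimes L$ with the algebra of functions $G\ra L$ by
$(y\otimes z)(\sigma)=y\sigma(z)$, and we let $B$ be the subalgebra of
$K$-valued functions. In the notation of \cite{kea} we have
$B=\phi^{-1}(K[G])$.

Let $[i,j]$ be the class of $(i,j)$ in $\Z^2/\Z(q,-q)$, and give this
group the partial order induced by the componentwise order on $\Z^2$.
Expand a nonzero $\beta\in L\otimes L$ as
$\sum_{i\in\Z,\,j\in\SS}a_{ij}\pi_L^i\otimes\pi_L^j$ with Teichm\"uller
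coefficients. The classes $[i,j]$ with $a_{ij}\ne0$ generate an upward
closed set, the \emph{diagram} of $\beta$. Let $G(\beta)$ be the set of
its minimal elements, and let $N(\beta)$ consist of those
$[i,j]\in G(\beta)$ with $i+j=d(\beta)$.

\begin{definition}[\cite{bon2}; \cite{kea}, Definitions 3.6 and 3.8]
The extension $L/K$ is \emph{semistable with precision $c$} if some
nonzero $\beta\in B$ satisfies $p\nmid d(\beta)$, $|N(\beta)|=2$, and
\begin{equation}\label{ss}
i+j\ge d(\beta)+c\quad\text{for all }[i,j]\in G(\beta)\smallsetminus N(\beta).
\end{equation}
It is \emph{semistable} if this holds with $c=1$, and \emph{stable} if it
holds with $c=\infty$.
\end{definition}

For a semistable extension let $\sst(L/K)$ be the supremum of these $c$,
and let $\cc(L/K)$ be the supremum of the precisions of its Galois
scaffolds. The following combines Theorems 4.1 and 4.2 and Propositions
3.7 and 3.9 of \cite{kea}.

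\begin{theorem}[Keating]\label{keating}
The extension $L/K$ has a Galois scaffold exactly when it is semistable,
and then $1\le\cc(L/K)\le\sst(L/K)$. If
$\sst(L/K)\ge\max\{h-1,q-h-1\}$ for $h=r(-b_1)$, then $L/K$ is stable.
\end{theorem}

Whenever an element $X\in L^\times$ with $p\nmid v(X)$ has been chosen,
we set
\[h=v(X),\qquad Y=1\otimes X,\qquad
I=\M_L^h\otimes\OO_L+\OO_L\otimes\M_L^h\subset L\otimes L.\]
Each $\beta\in L\otimes L$ can be written uniquely as
$\sum_{a,j\in\SS}e_{aj}X^aY^j$ with $e_{aj}\in K$. We call the nonzero
summands the \emph{terms} of $\beta$.

\begin{lemma}\label{terms}
\begin{enumerate}[(a)]
\item $|N(\beta)|$ is the number of terms of $\beta$ with $d=d(\beta)$.
\item A term $eX^aY^j$ with $d=h+w$ lies in $I$ if and only if
$\min\{r(ah),r(jh)\}\le w$. In particular, $I$ contains every element
which is $O(h+q)$.
\item Suppose $\beta=Y-X+O(h+1)$. Then (\ref{ss}) holds if and only if
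$\beta\in I+O(h+c)$, if and only if every term of $\beta$ with $d<h+c$
lies in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach to the term $eX^aY^j$ the class $[v(e)+ah,jh]$. Distinct terms
have distinct classes. For an upward closed set $W$ let
$M_W=\sum_{[i,j]\in W}\M_L^i\otimes\M_L^j$. Each $\M_L^i$ is the direct
sum of its intersections with the lines $KX^a$, $a\in\SS$. Hence
$\beta\in M_W$ if and only if the classes of all its terms lie in $W$. So
the upward closed set generated by these classes is independent of $X$,
and taking $X=\pi_L$ shows that it is the diagram of $\beta$. This proves
(a).

We have $I=M_W$, where $W$ is generated by $[h,0]$ and $[0,h]$. The term
in (b) has class $[h+w-jh,jh]=[ah,h+w-ah]$. This lies above $[h,0]$
exactly when $r(jh)\le w$, and above $[0,h]$ exactly when $r(ah)\le w$,
which proves (b). In (c) we have $N(\beta)=\{[h,0],[0,h]\}$, and each of
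the three conditions says that the diagram of $\beta$ is contained in
$W\cup\{[i,j]:i+j\ge h+c\}$.
\end{proof}

\section{Additive pairs and Galois scaffolds}

In this section we characterize the extensions which have a Galois
scaffold with a given precision.

For $\alpha\in L\otimes L$ and $i<j$ let $\alpha_{ij}$ be $\alpha$ placed
in factors $i,j$ of a higher tensor power. The first two differentials of
the Amitsur complex are
\[\delta y=1\otimes y-y\otimes1,\qquad
\delta\alpha=\alpha_{23}-\alpha_{13}+\alpha_{12},\]
and $\delta\delta y=0$. Let $\ell:L\ra K$ give the coefficient of $1$ in
the basis $\{\pi_L^a\}_{a\in\SS}$, and let $\ell$ act on tensors through
the first factor. Neither $\delta$ nor $\ell$ decreases $d$, and we have
the usual homotopy formulas
\begin{equation}\label{hom}
y=\ell y+\ell\delta y,\qquad\alpha=\delta\ell\alpha+\ell\delta\alpha.
\end{equation}
Identify $L^{\otimes3}$ with the functions $G^2\ra L$ by
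$(y_1\otimes y_2\otimes y_3)(\sigma,\tau)=y_1\sigma(y_2)\sigma\tau(y_3)$.
For $\beta\in B$ the values of $\beta_{12}$, $\beta_{23}$, $\beta_{13}$
are then $\beta(\sigma)$, $\beta(\tau)$, $\beta(\sigma\tau)$. Thus
$\delta\beta$ measures the failure of $\beta:G\ra K$ to be a
homomorphism.

The spaces $K[G]$ and $B$ are dual under
$\langle\sigma,\beta\rangle=\beta(\sigma)$. If $\{\xi_s\}$ and
$\{\beta_s\}$ are dual bases then $\sigma=\sum_s\beta_s(\sigma)\xi_s$,
and hence
\begin{equation}\label{dual}
1\otimes y=\sum_s\xi_s(y)\beta_s\qquad(y\in L).
\end{equation}

\begin{definition}
An \emph{additive pair} with precision $c\ge1$ is a pair $(X,\beta)$ with
$X\in L^\times$ and $\beta\in B$ such that $h=v(X)$ is prime to $p$,
$\beta(1)=0$, and $\beta=\delta X+O(h+c)$.
\end{definition}

The condition $\beta(1)=0$ is only a normalization. The other conditions
give $v(\beta(1))\ge h+c$, so this constant can be subtracted from
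$\beta$.

\begin{lemma}\label{pair}
Let $(X,\beta)$ be an additive pair with precision $c$.
\begin{enumerate}[(a)]
\item The monomials in $X,\beta_{12},\dots,\beta_{j-1,j}$ with exponents
in $\SS$ form an orthogonal basis of $L^{\otimes j}$, and such a monomial
of total degree $m$ has $d=mh$. In particular $\{\beta^s\}_{s\in\SS}$ is
a basis of $B$.
\item Let $\{D_s\}$ be the dual basis of $K[G]$. Then $D_0=1$,
$D_s(1)=0$ for $s\ge1$, and
\[D_s(X^a)=\binom asX^{a-s}+O((a-s)h+c)\qquad(a,s\in\SS).\]
\item For $\sigma\ne1$ we have $v(\beta(\sigma))=h+b(\sigma)$. Hence
$b_i\equiv-h\pmod q$ for all $i$.
\item We have $c\le v(p)$.
\item Let $0\ne\xi\in K[G]$. The minimum $w$ of the numbers
$v(\langle\xi,\beta^s\rangle)-sh$ is attained at a unique $s\in\SS$. If
$v(y)\equiv ah\pmod q$ with $a\in\SS$, then $v(\xi y)\ge v(y)+w$, with
equality if and only if $s\preceq a$.
\end{enumerate}
\end{lemma}

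\begin{proof}
(a) For $y_s\in L$ we have
$d(\sum_{s\in\SS}y_sY^s)=\min(v(y_s)+sh)$. The binomial theorem expresses
each of the families $\{Y^s\}$, $\{(Y-X)^s\}$ in terms of the other, with
coefficients $\pm\binom stX^{s-t}$. So the same formula holds with $Y-X$
in place of $Y$. It also holds for $\beta$, because
$\beta^s=(Y-X)^s+O(sh+1)$. This is the case $j=2$. The same argument,
applied to the last two factors with coefficients in $L^{\otimes(j-1)}$,
gives the general case by induction.

(b) The first two claims follow from $\beta(1)=0$ and from (\ref{dual})
with $y=1$. By (\ref{dual}) we also have
\[\sum_sD_s(X^a)\beta^s=Y^a=(X+\beta)^a+O(ah+c),\]
and (a) lets us compare coefficients.

(c), (d) By (\ref{ram}) and the definition of a pair we have
$v(\beta(\sigma))>h$. Hence (b) gives
\[\sigma X-X=\sum_{s\ge1}D_s(X)\beta(\sigma)^s=\beta(\sigma)(1+O(c)).\]
Now (c) follows from (\ref{ram}) and $\beta(\sigma)\in K$. Take $\sigma$
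of order $p$ and apply $1+\sigma+\dots+\sigma^{p-1}$. We get
$0=\beta(\sigma)(p+O(c))$, which proves (d).

(e) The finite numbers in question are distinct modulo $q$, and
$\xi=\sum\langle\xi,\beta^s\rangle D_s$. By (b) we have
$v(D_sy)\ge v(y)-sh$, with equality if and only if $p\nmid\binom as$.
\end{proof}

\begin{theorem}\label{crit}
Let $L/K$ be a totally ramified Galois extension of degree $p^n$ and let
$1\le c\le\infty$. The following are equivalent:
\begin{enumerate}[(a)]
\item $L/K$ has a Galois scaffold with precision $c$.
\item $L/K$ has a $K[G]$-scaffold with precision $c$, for some shift
parameters.
\item $L/K$ has an additive pair with precision $c$.
\item There is a nonzero $\beta\in B$ with $p\nmid d(\beta)$ and
$d(\delta\beta)\ge d(\beta)+c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b). For $a,s\in\SS$ put
$y_a=\lambda_{-\b(a)}$ and $M_{as}=y_a^{-1}y_s\Psi^{(s)}(y_a)$. By
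(\ref{Psis}) the matrix $(M_{as})$ has entries in $\OO_L$, and its
reduction is triangular with nonzero diagonal. So it is invertible over
$\OO_L$. In particular the $\Psi^{(s)}$ form a basis of $K[G]$. Let
$\{\beta_s\}$ be the dual basis of $B$. By (\ref{dual}),
\[y_a^{-1}\otimes y_a=\sum_sM_{as}\,y_s^{-1}\beta_s.\]
The left side is $O(0)$, so inverting the matrix gives
$d(\beta_s)\ge-\b(s)$. Putting $y=1$ in (\ref{dual}) gives $\beta_0=1$.
Therefore
\begin{equation}\label{dy}
\delta y=\sum_{s\ge1}\Psi^{(s)}(y)\beta_s\qquad(y\in L).
\end{equation}
By (\ref{Psis}) and (\ref{dy}) we get $\delta\lambda_0=O(c)$, so
$\lambda_0=\ell(\lambda_0)+O(c)$ by (\ref{hom}). Now let $X=y_1$, so that
$h=-b_n'$. No $s\ge2$ satisfies $s\preceq1$, so (\ref{Psis}) and
(\ref{dy}) give $\delta X=\Psi_n(X)\beta_1+O(h+c)$. Moreover
$\Psi_n(X)=u\lambda_0+O(c)$ with $u\in\OO_K^\times$. Hence
$(X,u\ell(\lambda_0)\beta_1)$ is an additive pair with precision $c$.
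This proves (c).

Assume (c). By Lemma~\ref{pair}(c) the breaks are prime to $p$. Taking
them as shift parameters, we get $\a(t)h\equiv t\pmod q$. We may
therefore define
\[\lambda_t=\pi_K^{(t-\a(t)h)/q}X^{\a(t)},\qquad
\Psi_i=\pi_K^{p^{n-i}(b_i+h)/q}D_{p^{n-i}}.\]
These satisfy Definition~\ref{scaf}(i). Put $a=\a(t)$, $s=p^{n-i}$ and
$t'=t+sb_i$. Lemma~\ref{pair}(b) gives
\[\Psi_i(\lambda_t)=\binom as\pi_K^{(t'-(a-s)h)/q}X^{a-s}+O(t'+c).\]
If $a_{(n-i)}\ge1$ then the first summand is $\binom as\lambda_{t'}$ and
$\binom as$ is a unit. Otherwise $p\mid\binom as$, and the first summand
is $O(t'+c)$ by Lemma~\ref{pair}(d). This proves (a).

Finally, (c) implies (d) because $d(\delta X)=h$ and
$\delta\beta=\delta(\beta-\delta X)$. Given (d), put $X=\ell\beta$. Then
$\beta=\delta X+O(d(\beta)+c)$ by (\ref{hom}). Thus
$d(\beta)\le v(X)\le d(\delta X)=d(\beta)$, and (c) follows.
\end{proof}

\section{The largest precision of a scaffold}

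In this section we find the obstruction to improving an additive pair,
and we determine when it is also an obstruction to improving the
semistable precision.

Let $\E=\{p^i:1\le i\le n\}\cup\{p^i+p^j:0\le i<j<n\}$. For $m\in\E$
define an integer polynomial $C_m$, homogeneous of degree $m$, and a set
$J_m$ by
\begin{align*}
C_{p^i}&=\frac{(x_1+x_2)^{p^i}-x_1^{p^i}-x_2^{p^i}}p,&
J_{p^i}&=\{lp^{i-1}:1\le l<p\},\\
C_{p^i+p^j}&=x_1^{p^i}x_2^{p^j},&J_{p^i+p^j}&=\{p^i,p^j\}.
\end{align*}
Also put $\partial_s=x_1^s+x_2^s-(x_1+x_2)^s$. Modulo $p$, each of these
polynomials satisfies the cocycle identity
\begin{equation}\label{coc}
C(x_2,x_3)-C(x_1+x_2,x_3)+C(x_1,x_2+x_3)-C(x_1,x_2)=0.
\end{equation}
We use the known description of $H^2(\alpha_q,k)$, for which see
\cite[Th.\,4.1]{cpsk} or \cite[I.4.27]{jan}.

\begin{prop}\label{H2}
If $C\in k[x_1,x_2]/(x_1^q,x_2^q)$ satisfies (\ref{coc}) modulo
$(x_1^q,x_2^q,x_3^q)$, then $C$ is a $k$-linear combination of the $C_m$
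with $m\in\E$ and the $\partial_s$ with $s\in\SS$.
\end{prop}

Let $(X,\beta)$ be an additive pair with finite precision $c$. The
function $\delta\beta$ is $K$-valued and is $O(h+c)$. So by
Lemma~\ref{pair}(a) there is a unique polynomial
$A=\sum_{s,t\in\SS}A_{st}x_1^sx_2^t$ over $K$ with
$\delta\beta=A(\beta_{12},\beta_{23})$, and we have
\begin{equation}\label{A}
\begin{gathered}
\beta(\sigma)+\beta(\tau)-\beta(\sigma\tau)=A(\beta(\sigma),\beta(\tau)),\\
v(A_{st})+(s+t)h\ge h+c.
\end{gathered}
\end{equation}
Since $\beta(1)=0$ we have $A_{s0}=A_{0t}=0$. Substituting $X$,
$(\delta X)_{12}$, $(\delta X)_{23}$ for $x_1,x_2,x_3$ in (\ref{coc})
gives
\begin{equation}\label{dC}
\delta\bigl(C_m(X,Y-X)\bigr)=C_m(\beta_{12},\beta_{23})+O(mh+1).
\end{equation}

\begin{definition}
Let $m\in\E$ and $1\le c<\infty$. An additive pair $(X,\beta)$ has
\emph{type $(m,c)$} if there is $\mu\in K$ with $v(\mu)=c-(m-1)h$ such
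that
\[\beta=Y-X+\mu C_m(X,Y-X)+O(h+c+1).\]
\end{definition}

Such a pair has precision $c$, and $c\equiv(m-1)h\pmod q$.

\begin{prop}\label{normal}
If $L/K$ has an additive pair with finite precision $c$, then it has
either one with precision $c+1$ or one of type $(m,c)$ for some
$m\in\E$.
\end{prop}

\begin{proof}
Let $(X,\beta)$ be the given pair. In $L^{\otimes4}$ we have
\[A(\beta_{23},\beta_{34})-A(\beta_{13},\beta_{34})
+A(\beta_{12},\beta_{24})-A(\beta_{12},\beta_{23})=0.\]
Replacing $\beta_{13}$ by $\beta_{12}+\beta_{23}$ and $\beta_{24}$ by
$\beta_{23}+\beta_{34}$ changes the left side by $O(h+c+1)$. Since
$X^q\in K+O(qh+1)$, we have $\beta^q=Y^q-X^q+O(qh+1)=O(qh+1)$. So the
monomials in $\beta_{12},\beta_{23},\beta_{34}$ with an exponent at least
$q$ also contribute $O(h+c+1)$. The remaining monomials are orthogonal.
Therefore, whenever $mh\equiv h+c\pmod q$, the degree $m$ part of
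$\pi_K^{(mh-h-c)/q}A$ reduces modulo $\M_K$ to a cocycle as in
Proposition~\ref{H2}. This cocycle is zero if $m>q$ or $m=0$. The parts
of $A$ whose degrees do not satisfy the congruence contribute $O(h+c+1)$
to $\delta\beta$.

Let $m$ be the unique solution of the congruence with $1\le m\le q$. It
follows that
\[\delta\beta=\mu C_m(\beta_{12},\beta_{23})
+\mu'\partial_m(\beta_{12},\beta_{23})+O(h+c+1),\]
where each of $\mu,\mu'\in K$ is zero or has valuation $h+c-mh$. (If
$m\notin\E$ we take $\mu=0$ and omit the terms involving $C_m$.) Put
$\beta'=\beta-\mu'\beta^m\in B$ and
\[\eta=\beta'-\delta X-\mu C_m(X,Y-X)=O(h+c).\]
We have $\delta(\beta^m)=\partial_m(\beta_{12},\beta_{23})+O(mh+1)$.
Together with (\ref{dC}) this gives $\delta\eta=O(h+c+1)$. Hence
$\eta=\delta\ell\eta+O(h+c+1)$ by (\ref{hom}). Setting $X'=X+\ell\eta$ we
get $X'=X+O(h+c)$ and
\[\beta'=\delta X'+\mu C_m(X',\delta X')+O(h+c+1).\]
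So $(X',\beta')$ has precision $c+1$ if $\mu=0$, and has type $(m,c)$
otherwise.
\end{proof}

\begin{prop}\label{rigid}
Suppose $L/K$ has an additive pair $(X,\beta)$ of type $(m,c)$. Then
$\cc(L/K)=c$. Moreover, $\sst(L/K)>c$ if and only if
\begin{equation}\label{star}
\min\{r(jh),\,r((m-j)h)\}\le c\quad\text{for all }j\in J_m.
\end{equation}
\end{prop}

\begin{proof}
Let $\beta'=\sum_{s\in\SS}e_s\beta^s$ be any element of $B$ with
$p\nmid d(\beta')$ and $|N(\beta')|=2$. A unique summand has least $d$,
and for this summand $\beta'=e_s(Y-X)^s+O(d(\beta')+1)$. Then $p\nmid s$,
and $\prod_i(s_{(i)}+1)=2$ by Lemma~\ref{terms}(a). Hence $s=1$. Dividing
$\beta'$ by $e_1$ only translates its diagram, so we may assume that
$e_1=1$ and $v(e_s)+sh>h$ for $s\ne1$. We then have
\[\beta'=Y-X+\mu C_m(X,Y-X)+\sum_{s\ne1}e_s(Y-X)^s+O(h+c+1).\]
For $0<j<m$ let $f_jX^{m-j}Y^j$ be the corresponding summand in the
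expansion of $\beta'$ into terms, and let $\kappa_j$ be the coefficient
of $x_1^{m-j}x_2^j$ in $C_m(x_1,x_2-x_1)$. With the convention $e_q=0$ we
get
\[f_j\equiv\mu\kappa_j+(-1)^{m-j}\binom mje_m\pmod{\mu\M_K}.\]
By Lemma~\ref{pair}(d) we have $v(pe_m)>c+h-mh=v(\mu)$, so only the
binomial coefficient modulo $p$ matters.

If $m$ is a power of $p$ then $p\mid\binom mj$, and
$\kappa_j=\pm\frac1p\binom mj$ is prime to $p$ exactly when $j\in J_m$.
So $v(f_j)=v(\mu)$ for $j\in J_m$. If $m=p^i+p^{i'}$ with $i<i'$ then
$f_{p^{i'}}\equiv\mu-e_m$ and $f_{p^i}\equiv-e_m$. In both cases we
conclude that for each $j\in J_m$,
\begin{equation}\label{survive}
\min\{d(f_jX^{m-j}Y^j),\ d(f_{m-j}X^jY^{m-j})\}\le h+c.
\end{equation}

Let $(X',\beta')$ be any additive pair. By Lemma~\ref{terms}(a) for $X'$
we have $|N(\beta')|=2$. So after scaling the pair the above applies to
$\beta'$, and $v(X')=h$. No term of $\delta X'$ involves both $X$ and
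$Y$. Hence (\ref{survive}) shows that $(X',\beta')$ cannot have precision
$c+1$, and Theorem~\ref{crit} gives $\cc(L/K)=c$.

If some $\beta'$ shows that $L/K$ is semistable with precision $c+1$,
then (\ref{survive}) and Lemma~\ref{terms}(b),(c) give (\ref{star}).
Conversely, suppose (\ref{star}) holds. Modulo $p$ the polynomial
$C_m(x_1,x_2-x_1)$ involves only $x_1^m$ and the $x_1^{m-j}x_2^j$ with
$j\in J_m$. Since $\mu X^m\in I$, Lemma~\ref{terms}(b) gives
$\beta\in I+O(h+c+1)$. Hence $\sst(L/K)>c$.
\end{proof}

\begin{theorem}\label{type}
Let $L/K$ be semistable with $c=\cc(L/K)<\infty$, and put $h=r(-b_1)$.
Let $m$ be the unique integer with $1\le m\le q$ and
$c\equiv(m-1)h\pmod q$.
\begin{enumerate}[(a)]
\item Either $m=p^i$ with $1\le i\le n$, or $m=p^i+p^j$ with
$1\le i<j<n$.
\item If $G$ is abelian then $m$ is a power of $p$.
\item If $\ch K=p$ then $m\ne p$.
\item We have $\sst(L/K)>\cc(L/K)$ if (\ref{star}) holds, and
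$\sst(L/K)=\cc(L/K)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{crit}, Proposition~\ref{normal} and Lemma~\ref{pair}(c),
we have $m\in\E$ and there is an additive pair $(X,\beta)$ of type
$(m,c)$. After scaling we may assume $v(X)=h$. Part (d) follows from
Proposition~\ref{rigid} and Theorem~\ref{keating}. By (\ref{dC}) we have
$\delta\beta=\mu C_m(\beta_{12},\beta_{23})+O(h+c+1)$. So the degree $m$
part of the polynomial $A$ in (\ref{A}) is congruent to $\mu C_m$ modulo
$\mu\M_K$. If $G$ is abelian then $A$ is symmetric, which proves (b).

For (a) we must exclude $m=1+t$ with $t=p^j$, $j\ge1$. Choose a central
element $\sigma\ne1$ of the $p$-group $G$ and put $z=\beta(\sigma)$. Then
$z\ne0$, $v(z)>h$, and $A(z,\beta)=A(\beta,z)$ in $B$. Comparing
coefficients of $\beta^t$ gives
\[\sum_{s\ge1}(A_{st}-A_{ts})z^{s-1}=0.\]
The summand with $s=1$ has valuation $v(\mu)$. By (\ref{A}) the others
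have valuation at least $v(\mu)+(s-1)(v(z)-h)>v(\mu)$. This is a
contradiction.

For (c), suppose $\ch K=p$ and $m=p$. Choose $\sigma$ of order $p$ and
put $\xi=(\sigma-1)/\beta(\sigma)$. Then $\xi$ lies in the augmentation
ideal and $\xi^p=0$. Extending the identity in (\ref{A}) bilinearly and
evaluating it at $(\xi^{p-1},\xi)$ gives
\begin{equation}\label{nil}
\sum_{s,t}A_{st}\langle\xi^{p-1},\beta^s\rangle\langle\xi,\beta^t\rangle=0.
\end{equation}
Let $1\le l<p$. By (\ref{ram}) and Lemma~\ref{pair}(c) we have
$v(\xi^ly)\ge v(y)-lh$, with equality when $v(y)\equiv-h\pmod p$. So
Lemma~\ref{pair}(e) gives $v(\langle\xi^l,\beta^s\rangle)\ge(s-l)h$, with
equality exactly when $s=l$. Since $v(A_{p-1,1})=v(\mu)$, the summand of
(\ref{nil}) with $(s,t)=(p-1,1)$ has valuation $v(\mu)$, and all the
others have larger valuation. This is again a contradiction.
\end{proof}

\section{Cyclic extensions with prescribed precision}

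In this section we realize every precision which Theorem~\ref{type}
allows for an abelian extension. We also show that certain of these
extensions are stable.

\begin{theorem}\label{examples}
Fix a characteristic, $0$ or $p$. Let $1\le i\le n$, with $i\ge2$ in
characteristic $p$. Put $\nu=p^i-1$, let $c\ge1$ be prime to $p$, and let
$h\in\SS$ satisfy $\nu h\equiv c\pmod q$. Then there is a totally
ramified cyclic extension $L/K$ of degree $q$ in the given characteristic
with $b_1\equiv-h\pmod q$ and $\cc(L/K)=c$. It can be chosen to be stable
in each of the following cases:
\begin{enumerate}[(i)]
\item $c=\nu$.
\item $p>2$ and $c=\nu/2$.
\item $\ch K=p>2$, $i=n=2$, and $c=(p^2-p+2)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\nu'=p^{i-1}-1$ and $e=(c-\nu h)/q\in\Z$. Specializing Araki's
generators in the universal $p$-typical formal group law
\cite[\S A2.2]{rav} gives a commutative formal group law $F=F_{U,V}$ over
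$\Z_{(p)}[U,V]$ with
\[[p](x)=px+_FUx^{p^{i-1}}+_FVx^{p^i}.\]
(When $i=1$ we set $U=0$.) It is homogeneous, in the sense that
\begin{equation}\label{homog}
\rho^{-1}F_{U,V}(\rho x,\rho y)=F_{\rho^{\nu'}U,\,\rho^\nu V}(x,y).
\end{equation}
Modulo $(U,V^2)$ its logarithm is $x+\kappa Vx^{p^i}/p$, where
$\kappa=(1-p^\nu)^{-1}$. Therefore
\[y-_Fx=\sum_{j,l\ge0}U^jV^lH_{jl}(x,y),\]
where $H_{jl}\in\Z_{(p)}[x,y]$ is homogeneous of degree $1+j\nu'+l\nu$,
$H_{00}=y-x$, and $H_{01}=\kappa C_{p^i}(x,y-x)$.

We first find a field $K$, an element $\rho$ separable over $K$, and
$t,\gamma\in K(\rho)$, such that $\gamma$ is a point of order $q$ of
$F_{t,1}$ and
\begin{equation}\label{data}
\begin{gathered}
\rho^\nu\in K,\qquad\rho^{\nu'}t\in K,\qquad\gamma\in\rho K,\\
v_K(\rho^\nu)=e,\qquad v_K(t)>c,\qquad v_K(\gamma)>c.
\end{gathered}
\end{equation}

In characteristic $0$ take $t=0$, and let $\gamma$ be a point of order
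$q$ of $F_{0,1}$, which has height $i$ over $\Z_p$. By (\ref{homog}),
$[p^n](x)/[p^{n-1}](x)$ is a power series in $x^\nu$, and its constant
term is $p$. So $\gamma^\nu$ is a root of an Eisenstein polynomial over
$\Q_p$. Let $K/\Q_p(\gamma^\nu)$ be totally ramified of degree $M$, where
$M>\nu c$ and $M\equiv e\pmod\nu$. Then $\rho=\gamma\pi_K^{(e-M)/\nu}$
satisfies (\ref{data}).

In characteristic $p$ let $K$ be arbitrary. Choose $\rho$ with
$\rho^\nu=\pi_K^e$, and $\gamma\in\rho K^\times$ with $v_K(\gamma)>c$.
Using the law $F_{t,1}$ with variable $t$, put
\[g(t)=[p^{n-1}](\gamma),\qquad
\Lambda(t)=\left.\frac{[-1](x^{p^i})}{x^{p^{i-1}}}\right|_{x=g(t)}.\]
Then $\Lambda$ is a power series in $t$ with coefficients in
$\gamma\OO_{K(\rho)}$, so it is a contraction of $\M_{K(\rho)}$. If
$t\in\rho^{-\nu'}K$ then by (\ref{homog}) the group operations preserve
$\rho K\cap\M_{K(\rho)}$. Since $\rho^{p^i}\in\rho K$, it follows that
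$\Lambda(t)\in\rho^{-\nu'}K$. Hence $\Lambda$ has a fixed point
$t\in\rho^{-\nu'}K$, and $v_K(t)\ge v_K(\gamma)$. For this $t$ we have
\[[p^n](\gamma)=tg(t)^{p^{i-1}}+_Fg(t)^{p^i}=0.\]
If $g(t)=0$ then $t=\Lambda(t)=0$, whereas
$g(0)=\gamma^{p^{i(n-1)}}\ne0$. So $\gamma$ has order $q$, as required.

We now construct $L$. Put $U=\rho^{\nu'}t$ and $V=\rho^\nu$, which lie in
$K$. Let $\Gamma\subset\rho K$ be the group generated by $\gamma$, and
let $f(x)=\prod_{\omega\in\Gamma}F_{t,1}(x,\omega)$. Then
$f(x)\equiv x^q\pmod\gamma$, and $v_K(\rho^q\pi_K^h)=c/\nu$ is positive
and less than $v_K(\gamma)$. By Weierstrass preparation the equation
$f(x)=\rho^q\pi_K^h$ has $q$ roots of positive valuation, each with
$v_K=c/(\nu q)$. Write one of them as $\rho X$, so that $v_K(X)=h/q$. The
roots are then the $q$ distinct elements $F_{t,1}(\rho X,\omega)$, so $X$
is separable over $K$.

By (\ref{homog}) the series $\rho^{-q}f(\rho x)$ has coefficients in $K$.
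Hence every conjugate of $X$ over $K$ is one of the elements
$F_{U,V}(X,\omega/\rho)$, and these lie in $L=K(X)$. As $p\nmid h$, it
follows that $L/K$ is a totally ramified Galois extension of degree $q$.
The formula $\sigma X=F_{U,V}(X,\omega_\sigma/\rho)$ defines an
isomorphism $\sigma\mapsto\omega_\sigma$ from $G$ to $\Gamma$.

We have $v(V)+\nu h=c$ and $v(U)+\nu'h=qv_K(t)+\nu'c/\nu>qc$. Therefore
\begin{equation}\label{est}
U^jV^lH_{jl}(X,Y)=O(h+jqc+lc).
\end{equation}
So $\beta=\sum U^jV^lH_{jl}(X,Y)$ converges in $L\otimes L$, and
$\beta(\sigma)=\omega_\sigma/\rho\in K$. By (\ref{est}),
\begin{equation}\label{lead}
\beta=Y-X+\kappa VC_{p^i}(X,Y-X)+O(h+2c).
\end{equation}
Thus $(X,\beta)$ is an additive pair of type $(p^i,c)$.
Proposition~\ref{rigid} gives $\cc(L/K)=c$, and Lemma~\ref{pair}(c) gives
$b_1\equiv-h\pmod q$.

It remains to prove stability. In cases (i) and (ii) we show that
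$\beta\in I$, which suffices by Lemma~\ref{terms}(c). By (\ref{est}) and
Lemma~\ref{terms}(b) we need only consider the summands with $j=0$, that
is, the monomials $V^lX^aY^{a'}$ with $a+a'=1+l\nu$. In case (i) we have
$h=1$ and $e=0$, so these lie in $I$. In case (ii) we have $h=(q+1)/2$
and $e=-\nu/2$. Since $a+a'$ is odd, the monomial is, up to a unit, the
product of $X$ or $Y$ with $l\nu/2$ factors $X^2/\pi_K$ or $Y^2/\pi_K$.
It lies in $I$ because $v(X^2/\pi_K)=1$.

In case (iii) we have $h=p^2-c$. For $j\in J_q$ the numbers $r(jh)$ and
$r((q-j)h)$ are multiples of $p$ with sum $p^2$, so the smaller is at
most $p(p-1)/2<c$. Since $\ch K=p$, it follows from (\ref{lead}) and
Lemma~\ref{terms} that $\sst(L/K)\ge2c$. We have $q-h-1=c-1$ and
$2c-(h-1)=(p^2-3p+8)/2>0$. So $L/K$ is stable by Theorem~\ref{keating}.
\end{proof}

\section{Semistable precision and scaffold precision}

In this section we determine the range in which the two notions of
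precision agree. Recall the number $\theta$ from (\ref{theta}).

\begin{theorem}\label{main}
Fix $p$, $n\ge1$, and the characteristic of $K$.
\begin{enumerate}[(a)]
\item Let $1\le c\le\theta$ be an integer. A totally ramified Galois
extension $L/K$ of degree $p^n$ is semistable with precision $c$ if and
only if it has a Galois scaffold with precision $c$.
\item If $\theta<\infty$ then there is a stable cyclic extension $L/K$ of
degree $p^n$ in this characteristic with $\cc(L/K)=\theta$. Hence the
equivalence in (a) fails for every $c>\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{keating} it is enough to show that
$\cc(L/K)<\sst(L/K)$ implies $\cc(L/K)\ge\theta$. So assume the first
inequality, write $c=\cc(L/K)$, and let $h,m$ be as in
Theorem~\ref{type}. Then (\ref{star}) holds. If $\ch K=p$ and $n=1$ then
Theorem~\ref{type} leaves no value for $m$, so this case does not arise.
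In all other cases $\theta<p^2$, so we may assume $c<p^2$.

Suppose $m=p^i+p^j$ with $1\le i<j<n$. Since $r(p^lh)\ge p^l$ for $l<n$,
condition (\ref{star}) forces $i=1$ and $r(ph)=pw\le c$ for some $w\ge1$.
As $n\ge3$ we have $w\equiv h\pmod{p^2}$. Hence
$c\equiv(m-1)h\equiv(p-1)w\pmod{p^2}$. This is impossible, because
$0<(p-1)w<c<p^2$.

So $m=p^i$. The numbers $r(jh)$ with $j\in J_m$ are distinct positive
multiples of $p^{i-1}$. The involution $j\mapsto m-j$ has
$\lfloor p/2\rfloor$ orbits on $J_m$, so by (\ref{star}) at least
$\lfloor p/2\rfloor$ of these numbers are at most $c$. Therefore
\[c\ge p^{i-1}\lfloor p/2\rfloor.\]
This proves (a) in characteristic $0$. In characteristic $p$ we have
$i\ne1$ by Theorem~\ref{type}(c), so $i=2$. Then $c\equiv-h\pmod{p^2}$ is
prime to $p$, and we get $c\ge p\lfloor p/2\rfloor+1$. This is $\theta$
when $p=2$ or $n=2$.

There remains the case $m=p^2$, $p>2$, $n\ge3$. Suppose $c<(p^2-1)/2$.
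For $1\le l<p$ write $r(lph)=pw_l$. Since $n\ge3$ we have
$w_l\equiv lh\equiv-lc\pmod{p^2}$. Call $l$ \emph{small} if $pw_l\le c$;
in that case $1\le w_l\le(p-1)/2$. By (\ref{star}), for each $l$ one of
$l$, $p-l$ is small. If $1$ were small then $w_1+c$ would be a multiple
of $p^2$ strictly between $0$ and $p^2$. So $p-1$ is small. Put
$w=w_{p-1}$. Then $(p+1)w\equiv c\pmod{p^2}$, and both sides lie strictly
between $0$ and $p^2$. Hence $c=(p+1)w$, which gives $w\le(p-3)/2$ and
$p\ge5$. If $2$ were small we would have
\[0<w_2+2c\le\frac{p-1}2+(p+1)(p-3)<p^2,\]
although $p^2\mid w_2+2c$. So $p-2$ is small. But then
$0<w_{p-2}<w+c<p^2$, while $w_{p-2}\equiv w+c\pmod{p^2}$. This
contradiction completes the proof of (a).

(b) Apply Theorem~\ref{examples} with $c=\theta$, taking $i=1$ in
characteristic $0$ and $i=2$ in characteristic $p$. If $p=2$ we are in
case (i). If $\ch K=p>2$ and $n=2$ we are in case (iii). Otherwise we are
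in case (ii).
\end{proof}

\begin{remark}
By \cite[Cor.\,4.3]{kea}, a Galois scaffold with precision at least
$\max\{h-1,q-h-1\}$ forces stability. This maximum is at least $q/2-1$,
while the stable extensions of Theorem~\ref{main}(b) have $\cc(L/K)<p^2$
for all $n$. So the converse of that corollary fails for every $p$, in
both characteristics, once $n$ is large.
\end{remark}

We finish with three further consequences.

\begin{cor}\label{abelian}
Let $h\in\SS$ be prime to $p$ and let $c\ge1$ be an integer. There is a
semistable abelian extension of degree $q$ in characteristic $0$ with
$b_1\equiv-h\pmod q$ and $\cc(L/K)=c$ if and only if
$c\equiv(p^i-1)h\pmod q$ for some $1\le i\le n$. The same holds in
characteristic $p$ with $2\le i\le n$.
\end{cor}

\begin{proof}
Combine Theorems~\ref{type} and \ref{examples}.
\end{proof}

We have not determined which precisions with $m=p^i+p^j$ occur for
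nonabelian groups. Theorems~\ref{crit}, \ref{type} and \ref{main}(a) hold
for all $G$ and do not depend on this.

\begin{cor}
Let $L/K$ be semistable. Then $\cc(L/K)=\infty$ if and only if $\ch K=p$
and $G$ is elementary abelian. In this case $L/K$ has a Galois scaffold
with infinite precision.
\end{cor}

\begin{proof}
Suppose $\cc(L/K)=\infty$. Theorem~\ref{crit} and Lemma~\ref{pair}(d)
give $\ch K=p$. Take an additive pair with precision $c>b_n$. Since
$\delta\beta=O(h+c)$, the function $\beta$ induces a homomorphism
$G\ra K/(K\cap\M_L^{h+c})$. It is injective by Lemma~\ref{pair}(c), so
$G$ is elementary abelian. Conversely, a semistable elementary abelian
extension in characteristic $p$ has a Galois scaffold with infinite
precision. This is deduced from \cite[Th.\,A.1(ii)]{bce} in the proof of
\cite[Prop.\,4.8]{kea}.
\end{proof}

The last corollary answers the question in \cite[Rem.\,2.9]{bce}.

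\begin{cor}\label{shift}
The shift parameters of any $K[G]$-scaffold on $L$ satisfy
$b_i'\equiv b_i\pmod{p^i}$ for $1\le i\le n$.
\end{cor}

\begin{proof}
By Theorem~\ref{crit} there is an additive pair. Apply
Lemma~\ref{pair}(e) to the element $\xi=\Psi_i$ of the given scaffold,
and let $w$ and $s$ be as in that statement. By Definition~\ref{scaf},
the minimum of $v(\Psi_iy)-v(y)$ is $p^{n-i}b_i'$, and it is attained for
exactly $(p-1)p^{n-1}$ classes of $v(y)$ modulo $q$. Hence
$w=p^{n-i}b_i'$ and $\prod_j(p-s_{(j)})=(p-1)p^{n-1}$. The second
equation forces $s$ to be a power of $p$. Since $w\equiv-sh\pmod q$, the
first then gives $s=p^{n-i}$ and $b_i'\equiv-h\equiv b_i\pmod{p^i}$.
\end{proof}

\end{document}
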